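\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\PGL}{\textup{PGL}}
\newcommand{\Pic}{\textup{Pic}}
\newcommand{\Cr}{\textup{Cr}}
\newcommand{\Aut}{\textup{Aut}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[On the absence of elements of order $p^3$]{On the absence of
elements of order $p^3$ in the plane Cremona group in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dolgachev's theorem that no birational
transformation of the plane over a field of characteristic $p>0$ has order
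$p^s$ with $s>2$. Del Pezzo surfaces are treated by linear algebra in the
anticanonical ring, without Weyl groups, fixed-point formulas or elliptic
fibrations.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers the plane Cremona group $\Cr_2(k)$ has elements of
every finite order, and their conjugacy classes are a classical subject (see
\cite{DI1}). In characteristic $p$, by contrast, the orders of $p$-elements
are bounded. Answering a question of J.-P. Serre, I.~Dolgachev \cite{Do}
established the following Main Theorem.

\begin{theorem}\label{main}
If $k$ is any field of characteristic $p>0$ and $s>2$, then no element of
$\Cr_2(k)$ has order $p^s$.
\end{theorem}

The proof in \cite{Do} reduces to conic bundles and Del Pezzo surfaces, and
examines the latter one degree at a time with the help of Weyl groups and
their conjugacy classes. In degree $1$ it also needs the automorphism groups
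of supersingular elliptic curves, a normal form for the surface, the
Mordell--Weil group, and a second fibration of genus one. Nowadays one may
instead appeal to the classification of automorphism groups of Del Pezzo
surfaces \cite{DD,DM1,DM2}, which is much longer.

The purpose of this note is to give a simpler proof. We keep the reduction
and the easy argument for conic bundles from \cite{Do}. For Del Pezzo
surfaces, a dimension count settles all odd $p$ at once, and for $p=2$ an
intersection number leaves the degrees $4$, $2$ and $1$. These are excluded
by applying $\sigma-1$, where $\sigma$ is the automorphism, to the equations
of the surface. One calculation serves for both degrees $2$ and $1$. We quote
only the existence of an equivariant minimal model and the textbook
description of Del Pezzo surfaces. Both are stated below, and everything
else is proved.

\section{Conic bundles}

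Since $\Cr_2(k)\subset\Cr_2(\bar k)$, we take $k$ algebraically closed. An
element of order $p^s$ with $s>2$ has a power of order $p^3$. So we suppose
that $\sigma\in\Cr_2(k)$ has order $p^3$ and look for a contradiction.

By the theory of minimal models, valid for finite groups of any order over
any perfect field (\cite{DI2}, \S 2, Theorem 5 and Lemma 6), $\sigma$ is
birationally conjugate to an automorphism of a smooth projective rational
surface $X$ of one of two kinds:
\begin{itemize}
\item[(i)] there is a $\sigma$-equivariant morphism $X\to\bbP^1_k$ whose
generic fibre is a smooth conic;
\item[(ii)] $X$ is a Del Pezzo surface, that is, $-K_X$ is ample, and
$\Pic(X)^\sigma$ has rank $1$.
\end{itemize}

The next two statements are as in \cite{Do}, \S 2.

\begin{lemma}\label{unip}
Let $F$ be an algebraically closed field of characteristic $p$, and let $g$
be an element of $p$-power order in $\GL_n(F)$ or $\PGL_n(F)$. If
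$n\le p^r$, then $g^{p^r}=1$.
\end{lemma}

\begin{proof}
In the projective case we can rescale a representing matrix so that it has
$p$-power order. So let $g\in\GL_n(F)$. The identity
$g^{p^i}-1=(g-1)^{p^i}$ shows that $g-1$ is nilpotent. Hence $(g-1)^n=0$,
and the same identity gives $g^{p^r}=1$.
\end{proof}

\begin{corollary}\label{conic}
Case \textup{(i)} does not occur.
\end{corollary}

\begin{proof}
By Lemma \ref{unip} with $n=2$, the element $\sigma^p$ is trivial on the
base. It therefore acts on the geometric generic fibre, a projective line
over $\overline{k(t)}$. By the same lemma $\sigma^{p^2}$ is trivial on this
fibre, and so on $X$.
\end{proof}

\section{Del Pezzo surfaces}

From now on we are in case (ii). Put
$$d=K_X^2,\qquad R_n=H^0(X,\omega_X^{-n}),\qquad R=\bigoplus_{n\ge0}R_n.$$
We use the following standard facts, which hold in every characteristic (see
\cite{Dem} and \cite{Ko}, III.3; for equation \eqref{eq} in characteristic
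$2$ see also \cite{DM2}, \S\S 3 and 5).
\begin{itemize}
\item[(a)] $X$ is $\bbP^1_k\times\bbP^1_k$ or the blow-up of $9-d$ points of
$\bbP^2_k$.
\item[(b)] $\dim R_n=1+dn(n+1)/2$. The algebra $R$ is generated by $R_1$ if
$d\ge3$, by $R_1,R_2$ if $d=2$, and by $R_1,R_2,R_3$ if $d=1$.
\item[(c)] If $d=4$, then $R_1$ embeds $X$ in $\bbP^4_k$ as a complete
intersection of two quadrics.
\item[(d)] If $d\le2$ and $e=3-d$, then $R$ has generators $u,v,x,w$ of
degrees $1,1,e,e+1$ and a single homogeneous relation
\begin{equation}\label{eq}
w^2+a(u,v,x)\,w+f(u,v,x)=0.
\end{equation}
\end{itemize}
The automorphism $\sigma$ acts naturally on the graded algebra $R$. This
action has order exactly $p^3$, because $X=\Proj R$.

\begin{lemma}\label{degrees}
We have $p=2$ and $d\in\{1,2,4\}$.
\end{lemma}

\begin{proof}
If $d\ge8$, then $X$ is the plane, its blow-up at one point, or a quadric in
$\bbP^3_k$. So $\Aut(X)$ embeds in $\PGL_3(k)$ or $\PGL_4(k)$, and Lemma
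\ref{unip} gives $\sigma^{p^2}=1$. Thus $d\le7$.

By (b), the algebra $R$ is now generated by spaces $R_n$ of dimension at most
$8$: the dimensions are $d+1$ for $d\ge3$, are $3,7$ for $d=2$, and are
$2,4,7$ for $d=1$. If $p$ were odd, we would have $p^2>8$, and Lemma
\ref{unip} would again give $\sigma^{p^2}=1$. Thus $p=2$.

By (a), there is a $(-1)$-curve $E$ on $X$. The divisor
$D=\sum_{i=0}^{7}\sigma^i(E)$ is invariant, so $D=-mK_X$ in
$\Pic(X)\otimes\bbQ$ for some $m\in\bbQ$. Since $-K_X\cdot E=1$, the number
$m=D\cdot E$ is an integer, and $md=-K_X\cdot D=8$. Hence $d$ divides $8$.
\end{proof}

The last step is the classical argument on orbits of lines on a minimal Del
Pezzo surface (cf.\ \cite{Ma}, Chapter IV).

In the next two sections $p=2$ and $\sigma$ has order $8$. On any commutative
$k$-algebra on which $\sigma$ acts we write $N=\sigma-1$. For $j=1,2,4$ we
have $N^j=\sigma^j-1$. So for these $j$ the kernel of $N^j$ is a subalgebra,
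and
\begin{equation}\label{rules}
N^j(y^2)=(N^jy)^2,\qquad N^j(zy)=z\,N^jy\quad\text{whenever } N^jz=0.
\end{equation}
On $R$ the operator $N$ is nilpotent and $N^4\ne0$.

\section{Del Pezzo surfaces of degree 4}

\begin{theorem}\label{four}
In characteristic $2$, a Del Pezzo surface of degree $4$ has no automorphism
of order $8$.
\end{theorem}

\begin{proof}
Since $R_1$ generates $R$, there is $w\in R_1$ with $N^4w\ne0$. Put
$x_i=N^iw$. As $N$ is nilpotent and $\dim R_1=5$, the elements
$w,x_1,\dots,x_4$ form a basis of $R_1$, and $Nx_4=0$. Thus $\sigma^2$ acts on
the polynomial ring $\Sym R_1$ by
$$(w,x_1,x_2,x_3,x_4)\mapsto(w+x_2,\ x_1+x_3,\ x_2+x_4,\ x_3,\ x_4),$$
while $\sigma^4$ fixes each $x_i$ and sends $w$ to $w+x_4$.

The quadratic forms vanishing on $X$ make up a $\sigma$-invariant space of
dimension $2$. By Lemma \ref{unip}, it is killed by $N^2$. Let
$$Q=cw^2+aw+f,\qquad c\in k,\quad a,f\in k[x_1,\dots,x_4],$$
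be any such form. By \eqref{rules} we have $0=N^4Q=cx_4^2+ax_4$, so $a=cx_4$.
Then
$$0=N^2Q=cx_2^2+cx_4x_2+N^2f.$$
Setting $x_3=x_4=0$ kills the last two terms. Hence $c=0$ and $a=0$. So
neither equation of $X$ involves $w$, and $(1:0:0:0:0)$ is a singular point
of $X$, a contradiction.
\end{proof}

\section{Del Pezzo surfaces of degrees 2 and 1}

\begin{theorem}\label{low}
In characteristic $2$, a Del Pezzo surface of degree $1$ or $2$ has no
automorphism of order $8$.
\end{theorem}

\begin{proof}
In the notation of (d), consider the polynomial subrings $A=k[u,v]$ and
$S=A[x]$ of $R$. We may assume that
$$Nu=0,\qquad Nv\in ku,\qquad q:=Nx\in A,\qquad h:=Nw\in S.$$
Indeed, choose the generators of degree $1$ so that $N$ is triangular on
$R_1$. The remaining conditions hold because the nilpotent operator $N$
vanishes on the one-dimensional spaces $R_2/A_2$ (when $e=2$) and
$R_{e+1}/S_{e+1}$. Since $h$ has degree $e+1$, we can write
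$$h=cx^2+lx+m,$$
where $c\in k$ (with $c=0$ if $e=2$), $m\in A$, and $l$ is a linear form in
$u,v$.

We first compute $N^4w$. The operator $N^2$ kills $u$ and $v$, hence all of
$A$. So $r:=N^2x=Nq$ satisfies $Nr=0$. In particular $N^4$ kills $x$, hence
all of $S$. By \eqref{rules} we have $N^2h=cr^2+lr$, and therefore
\begin{equation}\label{key}
b:=N^4w=N^3h=r\cdot Nl.
\end{equation}
Since $N^4\ne0$ on $R=S[w]$, we have $b\ne0$. Since $Nl\in ku$, the element
$b$ is $\sigma$-invariant and divisible by $u$.

Now we use the relation \eqref{eq}. Applying $N^4$ to it gives $b^2+ab=0$, so
$a=b$. Applying $N$ to it then gives the identity
$$h^2+bh=Nf$$
in $S$. Substitute $u=0$, $v=1$, and denote the result by a bar. As
$\bar b=0$, we obtain in $k[x]$
\begin{equation}\label{bar}
c^2x^4+\bar l^{\,2}x^2+\bar m^2=\bar f(x+\bar q)-\bar f(x),
\end{equation}
where $\bar l,\bar m,\bar q\in k$. The degree of $\bar f$ is at most
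$(2e+2)/e\le4$, and $(x+\bar q)^n-x^n$ is constant for $n=0,1,2,4$. So, if
$\gamma$ is the coefficient of $x^3$ in $\bar f$, the right side of
\eqref{bar} equals $\gamma\bar qx^2+\gamma\bar q^{\,2}x$ plus a constant.
Comparing coefficients, we find
$$\gamma\bar q^{\,2}=0,\qquad \bar l^{\,2}=\gamma\bar q.$$
It follows that $\bar l=0$, that is, $l\in ku$. But then $Nl=0$, and
\eqref{key} gives $b=0$, a contradiction.
\end{proof}

Corollary \ref{conic}, Lemma \ref{degrees} and Theorems \ref{four} and
\ref{low} together prove Theorem \ref{main}.

\begin{remark}
The equations \eqref{eq} are also used in \cite{Do}, \S\S 4--5, where they
are first brought to special forms. That paper records arguments of Serre for
degrees $4$ and $2$, based respectively on the Lefschetz formula and on the
splitting of the centre of $W(E_7)$. It also mentions, without reproducing
it, a computation of Serre which excludes order $8$ for the normal form found
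there in degree $1$. I have not seen that computation, and it may overlap
with the case $e=2$ above. The proof of Theorem \ref{low} requires no normal
form, and uses neither the smoothness of the surface \eqref{eq} nor the
separability of the double cover.
\end{remark}

\section{Elements of order $p^2$}

The bound in Theorem \ref{main} is attained over every field of
characteristic $p$. This is shown by a variant of the familiar translation on
Witt vectors of length two.

\begin{example}
Let $g(x,y)=(x+1,\ y+x^{p-1})$. The sum $\sum_{j\in\bbF_p}j^i$ equals $0$ for
$0\le i<p-1$ and equals $-1$ for $i=p-1$. Hence
$$g^p(x,y)=\Bigl(x,\ y+\sum_{j\in\bbF_p}(x+j)^{p-1}\Bigr)=(x,\ y-1),$$
and $g$ has order $p^2$.
\end{example}

\begin{remark}
The abstract of the arXiv version of \cite{Do} asserts in addition that order
$p^2$ occurs only for $p=2$. The example shows that this is not so. The
assertion is absent from the abstract of the journal version and has no
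bearing on the Main Theorem.
\end{remark}

\end{document}
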